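\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{Short proofs for Tur\'an problems with bounded matching number in $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_{s+1}^k$ be the $k$-graph formed by $s+1$ disjoint edges, and let $H_{\ell+1}^k$ be the $k$-uniform expansion of $K_{\ell+1}$. Recently, Liu, Guo and Wang proved five exact Tur\'an theorems in which $M_{s+1}^k$ is forbidden and $s$ may be linear in the number $n$ of vertices. They determined $\ex_2(n,\{F,M_{s+1}^2\})$ for $\chi(F)>3$ and $s$ close to $n/2$. For $\ell\ge k\ge3$ and large $s$, they determined $\ex_k(n,\{H_{\ell+1}^k,M_{s+1}^k\})$ both for $s$ close to $n/k$ and for $s<\frac{n}{8(k-1)^{k-2}(\ell-1)^3}$. In the last range they also treated Mubayi's family $\cK_{\ell+1}^k$. We give short proofs of all five theorems, in the same ranges. The main simplification is one lemma which sorts the vertices of a nearly extremal $k$-graph into $\ell$ strongly independent sets and a remainder whose vertices lie in too few edges.
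\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $G$ consists of a vertex set $V(G)$ and a family $E(G)$ of $k$-subsets of $V(G)$, called edges. The \emph{link} of a vertex $v$ is the family $L_G(v)$ of $(k-1)$-sets $f$ with $f\cup\{v\}\in E(G)$, and its \emph{degree} is $d_G(v)=|L_G(v)|$. Given a family $\cF$ of $k$-graphs, $\ex_k(n,\cF)$ is the largest size of an $n$-vertex $k$-graph with no subgraph in $\cF$. We omit the subscript when $k=2$. A \emph{matching} is a family of disjoint edges, $\nu(G)$ is the largest size of a matching in $G$, and $M_{s+1}^k$ is the matching with $s+1$ edges.

The \emph{complete $\ell$-partite $k$-graph} on $\ell$ given parts has as edges all $k$-sets with at most one vertex in each part. When there are $n$ vertices and the part sizes differ by at most one, it is denoted by $T_k(n,\ell)$, and its number of edges by $t_k(n,\ell)$. Tur\'an~\cite{Turan} proved that $\ex(n,K_{\ell+1})=t_2(n,\ell)$, and Erd\H{o}s and Gallai~\cite{EG} found $\ex(n,M_{s+1}^2)$. In 2024, Alon and Frankl combined the two restrictions.

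\begin{theorem}[Alon and Frankl~\cite{AF}]
If $\ell\ge2$ and $n\ge2s+1$, then
\[
\ex(n,\{K_{\ell+1},M_{s+1}^2\})=\max\{t_2(2s+1,\ell),\ t_2(s,\ell-1)+s(n-s)\}.
\]
\end{theorem}

Gerbner~\cite{Gerbner} replaced $K_{\ell+1}$ by any non-bipartite graph when $s$ is fixed and $n$ is large. Liu, Guo and Wang~\cite{LGW} settled the opposite end of the range. Their theorem is the first of five results from~\cite{LGW} that we reprove.

\begin{theorem}[Liu, Guo and Wang~\cite{LGW}]\label{thm:graph}
For each graph $F$ with $\chi(F)>3$ there are $\beta>0$ and $s_0$ such that
$\ex(n,\{F,M_{s+1}^2\})=\ex(2s+1,F)$ whenever $\max\{s_0,n/2-\beta n\}<s<n/2$.
\end{theorem}

For hypergraphs, already $\ex_k(n,M_{s+1}^k)$ is the subject of the Erd\H{o}s Matching Conjecture~\cite{Erdos65}; see, for example, \cite{BDE,HLS}. Gerbner, Tompkins and Zhou~\cite{GTZ} studied the problem with a second forbidden hypergraph when $s$ is fixed.

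Call two vertices \emph{adjacent} if some edge contains both. Let $\cK_{\ell+1}^k$ consist of the $k$-graphs that have at most $\binom{\ell+1}2$ edges and contain $\ell+1$ pairwise adjacent vertices. Thus a $k$-graph is $\cK_{\ell+1}^k$-free exactly when no $\ell+1$ of its vertices are pairwise adjacent. One member of this family is the \emph{expansion} $H_{\ell+1}^k$, which arises from $K_{\ell+1}$ by giving every edge $k-2$ new vertices of its own.

\begin{theorem}[Mubayi~\cite{Mubayi}]\label{thm:mubayi}
If $n\ge\ell\ge k\ge2$, then $\ex_k(n,\cK_{\ell+1}^k)=t_k(n,\ell)$.
\end{theorem}

The formula is trivially true also when $n<\ell$ or $\ell<k$. Pikhurko~\cite{Pikhurko} showed that for large $n$ it suffices to forbid $H_{\ell+1}^k$. If $M_{s+1}^k$ is forbidden as well and $s$ is close to $n/k$, the answer depends on whether $\ell>k$.

\begin{theorem}[Liu, Guo and Wang~\cite{LGW}]\label{thm:large}
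Given $\ell>k\ge3$, there are $\beta>0$ and $s_0$ such that
$\ex_k(n,\{H_{\ell+1}^k,M_{s+1}^k\})=\ex_k(ks+k-1,H_{\ell+1}^k)$
whenever $\max\{s_0,n/k-\beta n\}<s\le(n-k)/k$.
\end{theorem}

\begin{theorem}[Liu, Guo and Wang~\cite{LGW}]\label{thm:boundary}
Given $k\ge3$, there are $\beta>0$ and $s_0$ such that
$\ex_k(n,\{H_{k+1}^k,M_{s+1}^k\})=s\,t_{k-1}(n-s,k-1)$
whenever $\max\{s_0,n/k-\beta n\}<s\le(n-k)/k$.
\end{theorem}

Let $H(n,\ell,s,k)$ be obtained by adding $s$ vertices to the vertex set of $T_{k-1}(n-s,\ell-1)$ and giving each of them this $(k-1)$-graph as its link. It has $s\,t_{k-1}(n-s,\ell-1)$ edges. It is $\ell$-partite, hence $\cK_{\ell+1}^k$-free, and its matching number is at most $s$. For fixed $s$ and large $n$, Yang, Zeng and Zhang~\cite{YZZ} proved that it is extremal for $\cK_{\ell+1}^k\cup\{M_{s+1}^k\}$. Zhao, Wang and Zhou~\cite{ZWZ} proved the same for $\{H_{\ell+1}^k,M_{s+1}^k\}$ when the fixed $s$ is large. Both results extend to a linear range. Put
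\[
c_0=\frac1{8(k-1)^{k-2}(\ell-1)^3}.
\]

\begin{theorem}[Liu, Guo and Wang~\cite{LGW}]\label{thm:small}
If $\ell\ge k\ge3$ and $1\le s<c_0n$, then
\[
\ex_k(n,\cK_{\ell+1}^k\cup\{M_{s+1}^k\})=s\,t_{k-1}(n-s,\ell-1).
\]
\end{theorem}

\begin{theorem}[Liu, Guo and Wang~\cite{LGW}]\label{thm:expansion}
Given $\ell\ge k\ge3$, there is $s_0$ such that, whenever $s_0\le s<c_0n$,
\[
\ex_k(n,\{H_{\ell+1}^k,M_{s+1}^k\})=s\,t_{k-1}(n-s,\ell-1).
\]
\end{theorem}

Our contribution is the proofs. They quote only Theorem~\ref{thm:mubayi} and two stability theorems, all three of which are also used in~\cite{LGW}. There are three main changes.

First, Theorems~\ref{thm:boundary} and~\ref{thm:expansion} are each proved in~\cite{LGW} by optimizing a vertex partition and comparing bad edges with missing edges, and the latter also needs a long structural lemma. We replace all of this by Lemma~\ref{lem:sort}, which defines the partition explicitly and leaves only a degree count. Examining one vertex at a time is in the spirit of the vertex-extendability method of Liu, Mubayi and Reiher~\cite{LMR}. Second, in Theorems~\ref{thm:graph} and~\ref{thm:large}, two nested maximal matchings take the place of an exchange argument. Third, Theorem~\ref{thm:small} is derived from a single vertex of maximum degree, as in Erd\H{o}s's proof of Tur\'an's theorem~\cite{Erdos70}, and the numerical work shrinks to a few lines. Ideas retained from earlier papers are credited, and proved, where they appear.

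Section~2 contains the tools. Theorems~\ref{thm:graph} and~\ref{thm:large} are proved in Section~3, Theorem~\ref{thm:boundary} in Section~4, and Theorems~\ref{thm:small} and~\ref{thm:expansion} in Section~5. We close with some remarks in Section~6.

\section{Preliminaries}

A vertex set is \emph{strongly independent} if no two of its vertices are adjacent. We write $G-S$ for the $k$-graph formed by the vertices outside $S$ and the edges avoiding $S$, and $V(M)$ for the set covered by a matching $M$. Two $n$-vertex $k$-graphs are \emph{$\eps$-close} if one differs from a copy of the other in at most $\eps n^k$ edges.

\begin{theorem}[Erd\H{o}s~\cite{Erdos68}, Simonovits~\cite{Simonovits}]\label{thm:ES}
Let $F$ be a graph with $\chi(F)=\ell+1\ge3$, and let $\eps>0$. There is $\delta>0$ such that, for large $n$, every $n$-vertex $F$-free graph with at least $t_2(n,\ell)-\delta n^2$ edges is $\eps$-close to $T_2(n,\ell)$.
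\end{theorem}

\begin{theorem}[Pikhurko~\cite{Pikhurko}]\label{thm:P}
Let $\ell\ge k\ge3$ and $\eps>0$. There is $\delta>0$ such that, for large $n$, every $n$-vertex $H_{\ell+1}^k$-free $k$-graph with at least $t_k(n,\ell)-\delta n^k$ edges is $\eps$-close to $T_k(n,\ell)$.
\end{theorem}

Throughout, $k$, $\ell$ and $F$ are fixed. If one of Theorems~\ref{thm:graph}, \ref{thm:large}, \ref{thm:boundary} and~\ref{thm:expansion} fails, then it has a sequence of counterexamples with $s\to\infty$. For the first three we may also require $s/n\to1/k$. Asymptotic notation always refers to a sequence of $k$-graphs and is uniform over the vertices concerned. Statements involving it are asserted for all but finitely many terms of the sequence.

Our first lemma uses the switching along diagonals from \cite[Lemma~2.3]{LGW}; see also Daykin and H\"aggkvist~\cite{DH}. Applying it to a perfect matching of the complete host $k$-graph avoids any analysis of uncovered vertices.

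\begin{lemma}\label{lem:matching}
Let $\ell\ge k\ge2$ and $q\to\infty$. Let $K$ be a complete $\ell$-partite $k$-graph on $kq$ vertices with all parts of size at most $q$. If $G$ is a $k$-graph on $V(K)$ and every vertex lies in $o(q^{k-1})$ edges of $E(K)\setminus E(G)$, then $\nu(G)=q$.
\end{lemma}

\begin{proof}
List the vertices part by part. The $q$ residue classes of positions modulo $q$ form a perfect matching of $K$. Among the perfect matchings of $K$, take $M$ with the most edges in $G$, and suppose that $e_0\in M\setminus E(G)$.

At least $(q-1)/\binom\ell k$ other edges of $M$ meet the same $k$ parts, say $P_1,\dots,P_k$. So there are $\Omega(q^{k-1})$ sequences $(e_1,\dots,e_{k-1})$ of distinct such edges. Given a sequence, let $x_{t,i}$ be the vertex of $e_t$ in $P_i$. Fix a labelling $e_0=\{x_{0,1},\dots,x_{0,k}\}$ in which the vertex of $e_0$ in $P_i$, if there is one, is $x_{0,i}$. With second indices taken modulo $k$, the sets
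\[
f_i=\{x_{0,i},x_{1,i+1},\dots,x_{k-1,i+k-1}\}\qquad(i\in[k])
\]
are edges of $K$ and partition $e_0\cup\dots\cup e_{k-1}$. Each $f_i$ contains the fixed vertex $x_{0,i}$ and determines the sequence. Hence only $o(q^{k-1})$ sequences give some $f_i\notin E(G)$. For any other sequence, replacing $e_0,\dots,e_{k-1}$ by $f_1,\dots,f_k$ contradicts the choice of $M$.
\end{proof}

Now let $\ell\ge k\ge3$. Following \cite{Pikhurko,LGW}, call a pair of vertices of an $n$-vertex $k$-graph \emph{dense} if it lies in more than $k\binom{\ell+1}2n^{k-3}$ edges, and \emph{sparse} otherwise. We need the usual greedy embedding.

\begin{observation}\label{obs:embed}
Let $C$ be a set of $\ell+1$ vertices of $G$. Suppose that all pairs in $C$ are dense, or that all but one are dense and some edge meets $C$ exactly in the remaining pair. Then $G$ contains $H_{\ell+1}^k$.
\end{observation}

\begin{proof}
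Start with the given edge, if any. For each dense pair in turn, choose an edge through it that avoids the rest of $C$ and all other vertices used so far. At most $|V(H_{\ell+1}^k)|\le k\binom{\ell+1}2$ vertices must be avoided, and each excludes at most $n^{k-3}$ edges.
\end{proof}

The next lemma is our main tool. The sets $U_i$ may have very different sizes.

\begin{lemma}\label{lem:sort}
Let $G$ be an $n$-vertex $H_{\ell+1}^k$-free $k$-graph, and let $\{U_1,\dots,U_\ell\}$ be a partition of $V(G)$ with all $|U_i|\to\infty$. Suppose that, for $i\ne h$, only $o(|U_i||U_h|)$ pairs joining $U_i$ and $U_h$ are sparse. Define
\[
N_i(v)=\{u\in U_i:\{u,v\}\text{ is dense}\},\qquad
V_i=\{v\in V(G):|N_h(v)|\ge\tfrac23|U_h|\text{ for all }h\ne i\}.
\]
\begin{enumerate}[label=(\roman*)]
\item Every vertex $v$ has an index $i$ with $|N_i(v)|=o(|U_i|)$. In particular, $V_1,\dots,V_\ell$ are disjoint.
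\item Each $V_i$ is strongly independent, and $|U_i\setminus V_i|=o(|U_i|)$.
\item For all $v$ and $i$, all but $o(|U_i|n^{k-2})$ members of $L_G(v)$ that meet $U_i$ consist of one vertex from each of $k-1$ of the sets $N_1(v),\dots,N_\ell(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a positive $\eps=o(1)$ that bounds the proportion of sparse pairs between any two parts, and put $\gamma=\ell\sqrt\eps$. Suppose that sets $Z_h\subseteq U_h$ with $|Z_h|>\gamma|U_h|$ are given for some indices $h$. If $z_h\in Z_h$ are chosen uniformly and independently, then any two of them form a sparse pair with probability less than $1/\ell^2$. So we can choose the $z_h$ with all pairs among them dense.

(i) If $|N_h(v)|>\gamma|U_h|$ for every $h$, take $Z_h=N_h(v)$. Then Observation~\ref{obs:embed} applies to $\{v,z_1,\dots,z_\ell\}$, a contradiction.

(ii) Suppose that an edge $e$ contains two vertices $u,v\in V_i$. For $h\ne i$, the set $Z_h=(N_h(u)\cap N_h(v))\setminus e$ has size at least $|U_h|/3-k>\gamma|U_h|$. Then Observation~\ref{obs:embed} applies to $\{u,v\}\cup\{z_h:h\ne i\}$, again a contradiction. Next, each vertex of $U_i\setminus V_i$ forms sparse pairs with more than a third of some other part, so $|U_i\setminus V_i|\le3\ell\eps|U_i|$.

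(iii) Let $Q=\bigcup_h(U_h\setminus V_h)$. By (ii), the number of $(k-1)$-sets meeting both $U_i$ and $Q$ is at most
\[
|Q\cap U_i|n^{k-2}+|U_i||Q|n^{k-3}=o(|U_i|n^{k-2}).
\]
Only $O(n^{k-2})=o(|U_i|n^{k-2})$ members of $L_G(v)$ contain a vertex that forms a sparse pair with $v$. Every other member meeting $U_i$ lies in $\bigcup_h(N_h(v)\cap V_h)$, and by (ii) it has at most one vertex in each $V_h$.
\end{proof}

\section{Proof of Theorems~\ref{thm:graph} and~\ref{thm:large}}

As in \cite[Lemma~3.1]{LGW}, both theorems follow from one lemma, and its proof ends by adding vertices with a common link.

\begin{lemma}\label{lem:reduction}
Let $\ell>k\ge2$, let $F$ be a $k$-graph, and let $n\to\infty$. If $G$ is $F$-free, is $o(1)$-close to $T_k(n,\ell)$ and has $\nu(G)\le s$, then $|E(G)|\le\ex_k(ks+k-1,F)$.
\end{lemma}

\begin{proof}
Let $T$ be a copy of $T_k(n,\ell)$ on $V(G)$ with $|E(T)\setminus E(G)|=\eps n^k$, where $\eps=o(1)$. Let $X$ be the set of vertices in more than $\sqrt\eps\,n^{k-1}$ edges of $E(T)\setminus E(G)$. Then $|X|\le k\sqrt\eps\,n$. Put
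\[
\mu=k|X|n^{k-2}=o(n^{k-1}),\qquad W=\{v\in X:d_G(v)\le\mu\}.
\]
Take a maximal matching $M$ among the edges of $G$ meeting $W$, and extend it to a maximal matching $M'$ among the edges of $G$ meeting $X$.

Since $|V(M')|\le k|X|$, maximality shows that any vertex of $X\setminus V(M')$ has degree at most $\mu$. So $M'$ covers $X\setminus W$. Let $U=V(G)\setminus(X\cup V(M'))$ and $q=\lfloor|U|/k\rfloor$. As $|U|=n-o(n)$ and $\ell>k$, the parts of $T$ have size at most $q$. Lemma~\ref{lem:matching}, applied to any $kq$ vertices of $U$, gives $q$ disjoint edges of $G$ inside $U$. Hence $|M'|+q\le s$, and $|U\cup V(M')|\le ks+k-1$. The set $U\cup V(M')$ contains $V(G)\setminus W$ and at least $|M|$ vertices of $W$, so
\begin{equation}\label{eq:room}
n-|W|+|M|\le ks+k-1.
\end{equation}
Every edge meeting $W$ also meets $V(M)$. A vertex in $W$ lies in at most $\mu$ edges, and a vertex outside $W$ lies in at most $|W|n^{k-2}\le\mu$ edges meeting $W$. Therefore
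\begin{equation}\label{eq:loss}
|E(G)|\le|E(G-W)|+k\mu|M|.
\end{equation}

Choose a set $S$ of $|V(F)|$ vertices outside $X$, all in one part of $T$. These vertices have the same link in $T$, and each retains all but $o(n^{k-1})$ members of it in $G-W$. So the intersection $\Lambda$ of their links in $G-W$ has size $\Omega(n^{k-1})$, and $|\Lambda|\ge k\mu$. Add new vertices to $G-W$, each with link $\Lambda$, until there are $ks+k-1$ vertices. By \eqref{eq:room} at least $|M|$ vertices are added, so by \eqref{eq:loss} the result has at least $|E(G)|$ edges. It is $F$-free: in a copy of $F$, the new vertices could be replaced by distinct unused vertices of $S$, giving a copy in $G$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:graph} and~\ref{thm:large}]
Put $k=2$ and $\ell=\chi(F)-1$ for the first theorem, and $F=H_{\ell+1}^k$ for the second. In both cases $\ell>k$. An extremal $F$-free $k$-graph on $ks+k-1\ge|V(F)|$ vertices, padded with isolated vertices, gives the lower bound.

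Consider a sequence of counterexamples $G$ to the upper bound, with $s\to\infty$ and $s/n\to1/k$. Since $\ell$-partite $k$-graphs are $F$-free,
\[
|E(G)|>\ex_k(ks+k-1,F)\ge t_k(ks+k-1,\ell)=t_k(n,\ell)-o(n^k).
\]
By Theorem~\ref{thm:ES} or~\ref{thm:P}, $G$ is $o(1)$-close to $T_k(n,\ell)$. This contradicts Lemma~\ref{lem:reduction}.
\end{proof}

\section{Proof of Theorem~\ref{thm:boundary}}

For $\ell=k$, Lemma~\ref{lem:sort} reduces the problem to $k$-partite $k$-graphs. These are handled by the standard decomposition into matchings, a form of the averaging in \cite[Section~4]{LGW}.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
The lower bound comes from $H(n,k,s,k)$. Consider a sequence of counterexamples $G$ to the upper bound, with $s\to\infty$ and $s/n\to1/k$. Then
\[
|E(G)|>s\,t_{k-1}(n-s,k-1)=t_k(n,k)-o(n^k).
\]
By Theorem~\ref{thm:P}, $G$ misses only $o(n^k)$ edges of a copy of $T_k(n,k)$, with parts $U_1,\dots,U_k$ say. A sparse pair joining two parts lies in $\Omega(n^{k-2})$ missing edges, so there are $o(n^2)$ such pairs. Lemma~\ref{lem:sort} gives disjoint strongly independent sets $V_1,\dots,V_k$, each of size $(1+o(1))n/k$. Let $R$ be the set of remaining vertices. Assume that $V_1$ is the smallest of the $V_i$, and put $x=\min\{s,|V_1|\}=(1+o(1))n/k$.

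Identify each $V_i$ with the cyclic group of order $|V_i|$. The matchings
\[
\{(t,a_2+t,\dots,a_k+t):0\le t<|V_1|\}\qquad(a_i\in V_i)
\]
partition $V_1\times\dots\times V_k$, and each contains at most $x$ edges of $G$. Hence $|E(G-R)|\le x|V_2|\cdots|V_k|$.

Let $v\in R$, and take $i$ as in Lemma~\ref{lem:sort}(i). Since $v\notin V_i$, some $h\ne i$ has $|N_h(v)|<\frac23|U_h|$. Summing Lemma~\ref{lem:sort}(iii) over all parts, we get
\[
d_G(v)\le\prod_{g\ne i}|N_g(v)|+o(n^{k-1})\le\left(\tfrac23+o(1)\right)(n/k)^{k-1}\le x|V_3|\cdots|V_k|.
\]
Consequently
\[
|E(G)|\le x(|V_2|+|R|)|V_3|\cdots|V_k|\le x\,t_{k-1}(n-x,k-1)\le s\,t_{k-1}(n-s,k-1),
\]
a contradiction. For the last inequality, note that while $x<s<n/k$, the largest part of $T_{k-1}(n-x,k-1)$ has some size $p\ge x+1$. Then $(x+1)(p-1)\ge xp$, so increasing $x$ by one does not decrease $x\,t_{k-1}(n-x,k-1)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:small} and~\ref{thm:expansion}}

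In this section $1\le s<c_0n$. Both lower bounds come from $H(n,\ell,s,k)$. Write $j=k-1$ and $r=\ell-1$, so that $2\le j\le r$ and $c_0=1/(8j^{j-1}r^3)$. Put
\[
D=t_j(n-s,r),\qquad A=\binom rj\Bigl(\frac nr\Bigr)^j,\qquad \sigma=\frac A{8r^2},\qquad\theta=D-2\sigma.
\]
We have to prove the upper bound $sD$.

\begin{lemma}\label{lem:numbers}
We have $c_0n^j\le\sigma$, \ $D\ge A-\sigma$ \ and \ $t_j(n,r-1)\le A-8\sigma$.
\end{lemma}

\begin{proof}
Since $\binom rj\ge(r/j)^j$, we have $c_0n^j\le c_0j^jA=jA/(8r^3)\le\sigma$. The parts of $T_j(n-s,r)$ have size at least $(n-s-r+1)/r\ge(n-rs)/r$, so Bernoulli's inequality gives $D\ge A(1-jrc_0)\ge A-\sigma$. Finally, Maclaurin's inequality gives
\[
t_j(n,r-1)\le\binom{r-1}j\Bigl(\frac n{r-1}\Bigr)^j=A\prod_{i=1}^{j-1}\frac{1-i/(r-1)}{1-i/r}.
\]
All factors lie in $[0,1]$, and the first equals $1-1/(r-1)^2\le1-1/r^2$.
\end{proof}

In particular, $sn^{j-1}\le\sigma$ and $\theta\ge A-3\sigma=(8r^2-3)\sigma\ge k^2sn^{j-1}$. Also, adding a vertex to a Tur\'an $j$-graph with fewer than $n$ vertices creates at most $n^{j-1}$ edges, so
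\begin{equation}\label{eq:step}
t_j(n-z,r)\le D+(s-z)n^{j-1}\qquad(0\le z\le s).
\end{equation}

The following greedy argument is classical \cite{BDE,HLS}; compare \cite[Lemma~5.2]{LGW}.

\begin{lemma}\label{lem:greedy}
Let $G$ be an $n$-vertex $k$-graph with $\nu(G)\le s$, and let $X=\{v:d_G(v)>\theta\}$. Then $|X|\le s$ and
\[
|E(G)|\le\sum_{x\in X}d_G(x)+(s-|X|)\theta.
\]
\end{lemma}

\begin{proof}
Let $B=\{v:d_G(v)>ksn^{k-2}\}$, so that $X\subseteq B$. We claim that $|B|+\nu(G-B)\le s$. Otherwise there are $s+1$ disjoint sets, each an edge of $G-B$ or a single vertex of $B$. The single vertices can be enlarged to disjoint edges one at a time, since at each step only $ks$ vertices have to be avoided. This contradicts $\nu(G)\le s$.

A maximal matching of $G-B$ thus covers at most $k(s-|B|)$ vertices, and these meet every edge of $G-B$. So $|E(G-B)|\le(s-|B|)k^2sn^{k-2}\le(s-|B|)\theta$. Adding the degrees of the vertices of $B$ gives the result.
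\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

Let $z(y)$ denote the number of vertices not adjacent to $y$, counting $y$ itself. Part (ii) below is a variant of the common neighbourhood argument in \cite[Lemma~5.3]{LGW}.

\begin{observation}\label{obs:link}
Let $y$ be a vertex of an $n$-vertex $\cK_{\ell+1}^k$-free $k$-graph $G$.
\begin{enumerate}[label=(\roman*)]
\item The link of $y$ is $\cK_{r+1}^j$-free, and $d_G(y)\le t_j(n-z(y),r)$.
\item If $z(y)\le2c_0n$, then every vertex adjacent to $y$ has degree at most $\theta$.
\end{enumerate}
\end{observation}

\begin{proof}
No $r+1$ neighbours of $y$ are pairwise adjacent, so (i) follows from Theorem~\ref{thm:mubayi}. Let $x$ be adjacent to $y$. At most $z(y)n^{j-1}\le2\sigma$ members of $L_G(x)$ contain a vertex not adjacent to $y$. The others consist of common neighbours of $x$ and $y$, no $r$ of which are pairwise adjacent. By Theorem~\ref{thm:mubayi} and Lemma~\ref{lem:numbers}, $d_G(x)\le2\sigma+t_j(n,r-1)\le A-6\sigma\le\theta$.
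\end{proof}

Theorem~\ref{thm:small} is contained in the next lemma.

\begin{lemma}\label{lem:max}
Let $G$ be an $n$-vertex $\cK_{\ell+1}^k$-free $k$-graph with $\nu(G)\le s$ and maximum degree $\Delta$. Then $|E(G)|\le s\min\{D,2D-\Delta\}$.
\end{lemma}

\begin{proof}
If $\Delta\le D$, this follows from Lemma~\ref{lem:greedy}. Otherwise let $y$ have degree $\Delta$, and put $z=z(y)$. Observation~\ref{obs:link}(i) gives $z<s$ and, with \eqref{eq:step},
\[
s(\Delta-D)\le s(s-z)n^{j-1}\le(s-z)\sigma.
\]
By Observation~\ref{obs:link}(ii), at most $z$ vertices have degree greater than $\theta$. So Lemma~\ref{lem:greedy} yields
\[
|E(G)|\le z\Delta+(s-z)\theta=sD+z(\Delta-D)-2(s-z)\sigma\le sD-s(\Delta-D).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:expansion}}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Consider a sequence of $n$-vertex $H_{\ell+1}^k$-free $k$-graphs $G$ with $\nu(G)\le s$ and $|E(G)|>sD$, where $s\to\infty$ and $s<c_0n$. Note that $D$ and $\sigma$ are $\Theta(n^j)$. We first find a partition to which Lemma~\ref{lem:sort} applies.

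Let $G'$ be obtained from $G$ by deleting all edges that contain a sparse pair. By Observation~\ref{obs:embed}, $G'$ is $\cK_{\ell+1}^k$-free. Moreover,
\[
|E(G')|\ge sD-O(n^j)=s\bigl(D-o(n^j)\bigr).
\]
By Lemma~\ref{lem:max}, all degrees in $G'$ are at most $D+o(n^j)$. Thus Lemma~\ref{lem:greedy} bounds $|E(G')|$ by a sum of $s$ terms, each at most $D+o(n^j)$. All but $o(s)$ of these terms must be at least $D-o(n^j)$, and so cannot equal $\theta$. This gives a set $Y$ of $s-o(s)$ vertices whose degrees in $G'$ are at least $D-o(n^j)>\theta$.

Apply Observation~\ref{obs:link} to $G'$. By (i), each $y\in Y$ has $z(y)\le s+o(n)\le2c_0n$. By (ii), $Y$ is strongly independent in $G'$. Hence each $y\in Y$ is adjacent in $G'$ to all but $o(n)$ vertices outside $Y$, and these pairs are dense in $G$.

Fix $y\in Y$. Its link in $G'$ is a $\cK_{r+1}^j$-free $j$-graph on $V(G)\setminus Y$ with $t_j(n-|Y|,r)-o(n^j)$ edges. By Theorem~\ref{thm:ES} if $j=2$, and by Theorem~\ref{thm:P} otherwise, it misses only $o(n^j)$ edges of a copy of $T_j(n-|Y|,r)$. Let $U_1,\dots,U_r$ be the parts of this copy; each has size $(1+o(1))(n-s)/r$. A pair that joins two parts and is sparse in $G$ lies in no edge of the link, and so in $\Omega(n^{j-2})$ missing edges. There are therefore $o(n^2)$ such pairs. Thus Lemma~\ref{lem:sort} applies to $G$ with $U_\ell=Y$. Let $N_i(v)$ and $V_i$ be as in that lemma.

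Let $X=\{v:d_G(v)>\theta\}$. Then $Y\subseteq X$, and $|X|\le s$ by Lemma~\ref{lem:greedy}. In particular, $|X\setminus Y|=o(s)$.

\medskip
\noindent{\bf Claim 1.} $X\subseteq V_\ell$.
\smallskip

Let $v\notin V_\ell$, so that $|N_h(v)|<\frac23|U_h|$ for some $h\le r$. At most $sn^{j-1}\le\sigma$ members of $L_G(v)$ meet $Y$. By Lemma~\ref{lem:sort}(iii), all but $o(n^j)$ of the others are edges of the Tur\'an $j$-graph on $U_1,\dots,U_r$ that avoid $U_h\setminus N_h(v)$. This $j$-graph has $(1+o(1))D$ edges, of which a proportion $j/r+o(1)$ meet $U_h$. Since $\frac j{3r}D\ge\frac2{3r}(8r^2-1)\sigma\ge10\sigma$, we obtain
\[
d_G(v)\le\sigma+\Bigl(1-\frac j{3r}\Bigr)D+o(n^j)\le D-9\sigma+o(n^j)<\theta.
\]
This proves Claim~1.

\medskip
Let $R=V(G)\setminus(X\cup V_1\cup\dots\cup V_r)$, so that $|R|=o(n)$ by Lemma~\ref{lem:sort}(ii). Put $\lambda=\binom{r-1}{j-1}\bigl(\frac{n-s}r\bigr)^{j-1}$.

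\medskip
\noindent{\bf Claim 2.} Each $v\in R$ lies in at most $\bigl(1-\frac1{3r}+o(1)\bigr)s\lambda$ edges of $G$ that meet $X$.
\smallskip

Only $o(s\lambda)$ edges through $v$ meet $X\setminus Y$. So by Lemma~\ref{lem:sort}(iii) it suffices to count the sets formed by a vertex of $N_\ell(v)$ and one vertex from each of $j-1$ of the sets $N_1(v),\dots,N_r(v)$. Take $i$ as in Lemma~\ref{lem:sort}(i). Only $o(s\lambda)$ of our sets meet $N_i(v)$, which settles the case $i=\ell$.

Suppose that $i\le r$. The remaining sets are among the $(1+o(1))s\lambda$ sets with one vertex in $U_\ell$ and one in each of $j-1$ further parts other than $U_i$. As $v\notin V_i$, some $h\ne i$ has $|N_h(v)|<\frac23|U_h|$. The proportion of these sets that meet $U_h$ is $1$ if $h=\ell$, and $\frac{j-1}{r-1}+o(1)\ge\frac1r$ otherwise. At least a third of those meeting $U_h$ do so outside $N_h(v)$. This proves Claim~2.

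\medskip
By Claim~1, $X$ is strongly independent and disjoint from the strongly independent sets $V_1,\dots,V_r$. So at most $|X|\,t_j(n-|X|-|R|,r)$ edges meet $X$ and avoid $R$. For $p=n-s+o(n)$ we have
\[
t_j(p+1,r)-t_j(p,r)\ge\binom{r-1}{j-1}\lfloor p/r\rfloor^{j-1}=(1-o(1))\lambda.
\]
Since $|X|=(1-o(1))s$, Claim~2 now gives
\[
\sum_{x\in X}d_G(x)\le|X|\,t_j(n-|X|-|R|,r)+|R|\Bigl(1-\frac1{3r}+o(1)\Bigr)s\lambda\le|X|\,t_j(n-|X|,r).
\]
Finally, by Lemma~\ref{lem:greedy}, \eqref{eq:step} and $|X|n^{j-1}\le\sigma$,
\[
|E(G)|\le|X|\bigl(D+(s-|X|)n^{j-1}\bigr)+(s-|X|)(D-2\sigma)\le sD,
\]
a contradiction.
\end{proof}

\section{Concluding remarks}

A lower bound on $s$ is necessary in Theorem~\ref{thm:expansion}, since Zhao, Wang and Zhou~\cite{ZWZ} showed that other constructions are better for small $s$. Our proof uses this bound to make the cost of deleting sparse pairs negligible and to ensure that $|U_\ell|\to\infty$.

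We have not treated the range $c_0n\le s\le n/k-\beta n$. Liu, Guo and Wang~\cite[Section~6]{LGW} give a further $\ell$-partite construction as a candidate there. Lemma~\ref{lem:sort} makes no assumption on the matching number or on the ratios of the part sizes, so it may be useful in that range once the approximate structure is known.

\end{document}
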